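\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[The number of isotopy types of thick submanifolds]{Asymptotic Formula for the Number of Isotopy Types of Thick $C^{1,1}$ Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-dimensional $C^{1,1}$ submanifolds of thickness at least $\eps$ in a compact subset $D$ of a Riemannian manifold $M^n$ are known to have finitely many isotopy types. We determine how this number grows as $\eps\to0$. For $M=\R^n$, $n\le 2k+1$ and $\vol(\partial D)=0$, we prove that its logarithm is asymptotic to $h\vol(D)\eps^{-n}$, where $0<h<\infty$ depends only on $n$ and $k$. This includes links in $\R^3$ and hypersurfaces of all dimensions. For connected submanifolds we obtain matching upper and lower estimates: for diffeomorphism types in every $M$, and for isotopy types in $\R^n$, in all dimensions and codimensions. The upper estimates come from an isotopy radius $\eps/7$ which depends neither on the dimension nor on the injectivity radius of $M$.
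\end{abstract}
\maketitle

\section{Introduction}

Let $M^n$ be a complete connected smooth Riemannian manifold and let $D\subset M$ be compact. The thickness $i(K,M)$ of a compact $C^{1,1}$ submanifold $K^k$ is the injectivity radius of its normal exponential map. Durumeric [D, Theorem 2 and Corollary 3] proved that the submanifolds $K\subset D$ with $i(K,M)\ge\eps$ form a $C^1$-compact collection with finitely many diffeomorphism and isotopy types. In this article we find how many types there are. For $k=1$ and $n=3$, the question is how many knots and links can be made from rope of radius $\eps$ in a given container.

We write $\#^*(k,\eps,D;M)$ for the number of isotopy types in this collection. The numbers of isotopy types and of diffeomorphism types of its connected members are $\#(k,\eps,D;M)$ and $\#_d(k,\eps,D;M)$. Formal definitions are in Section 2.

For a ball of radius $R\eps$ in $\R^n$, the estimate of [D, Section 5] is $\#\le\exp(\exp(CR^n))$ if $k\ge2$, and $\#\le\exp(CR^n)$ if $k=1$. Kolasi\'nski, Strzelecki and von der Mosel [KSM] found a uniform isotopy radius for submanifolds of $\R^n$ with controlled $C^{1,\alpha}$ graph patches. Their count by subsets of a cubical grid gives $\exp(CR^n)$ for all $k$, and they leave optimal estimates open. Guijarro and Wilhelm [GW] proved diffeomorphism finiteness in a fixed compact $M$ from bounds on the focal radius and the intrinsic diameter. We know of no earlier matching lower bound, apart from the one for knots that comes from two-bridge knots (compare [ES]), and of no proof that a growth rate exists.

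Our first result is the upper estimate in the Riemannian setting. $D_\eps$ denotes the closed $\eps$-neighborhood of $D$.

\begin{theorem}
Assume that $|Sect(M)|\le\eps^{-2}$ on $D_\eps$. Any two $k$-dimensional submanifolds in $D$ of thickness at least $\eps$, at Hausdorff distance less than $\eps/7$, are isotopic. Consequently $\#^*(k,\eps,D;M)\le2^\nu$, where $\nu$ is the least number of open balls of radius $\eps/14$ covering $D$.
\end{theorem}

The curvature hypothesis always holds for small $\eps$. In contrast to [D, Lemma 5], no injectivity radius of $M$ or of the submanifolds enters, so $M$ may be collapsed. For hypersurfaces of $\R^n$ a better constant is known, [CLR].

The next theorem gives the true order of growth. By a \emph{compact domain} we mean a compact set whose interior is nonempty and connected and whose boundary has measure zero.

\begin{theorem}
There are $c,C>0$, depending only on $n$, such that the following holds for every $M^n$, every compact domain $D\subset M$ and all sufficiently small $\eps$. Put $\Omega=\vol(D)\eps^{-n}$.

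i. If $k\ge3$, or if $(n,k)$ is $(3,1)$, $(3,2)$ or $(4,2)$, then
\[
e^{c\Omega}\le\#(k,\eps,D;M)\le\#^*(k,\eps,D;M)\le e^{C\Omega}.
\]
For $k\ge3$ the lower bound holds for $\#_d$, and even for homotopy types.

ii. If $k=2$, then $c\Omega\le\#_d(2,\eps,D;M)\le C\Omega$.
\end{theorem}

In $\R^n$ this settles the order of growth for every pair $(n,k)$.

\begin{corollary}
Let $M=\R^n$. In the cases not listed in Theorem 2(i), we have $c\Omega\le\#\le C\Omega$ if $k=2$ and $n\ge5$, and $\#=1$ if $k=1$ and $n\ne3$.
\end{corollary}

Our main result removes the gap between $c$ and $C$.

\begin{theorem}
Let $k+1\le n\le2k+1$. There is a constant $h(n,k)\in(0,\infty)$ such that, for every compact $D\subset\R^n$ whose boundary has measure zero,
\[
\lim_{\eps\to0}\ \eps^n\log\#^*(k,\eps,D;\R^n)=h(n,k)\vol(D).
\]
\end{theorem}

Thus $\exp((h(3,1)+o(1))\vol(D)\eps^{-3})$ link types fit into $D\subset\R^3$ with thickness $\eps$, whatever the shape and topology of $D$. The range $n\le2k+1$ is exactly the range in which $k$-dimensional submanifolds can link. Outside it the limit is $0$ for $k\le2$, by Remark 1. We have not proved that the limit exists for $k\ge3$ and $n\ge2k+2$, for connected submanifolds, or for curved $M$. There we have only Theorem 2. We do not compute $h(n,k)$.

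Section 3 contains the proof of Theorem 1. It begins by smoothing a $C^{1,1}$ submanifold with arbitrarily small loss of thickness. This was known in $\R^n$, [D, Proposition 10] and [DLW], while [D, Proposition 11] allows a definite loss in Riemannian manifolds. Theorem 2 is proved in Section 4, by winding a long thin submanifold through $D$.

Theorem 3 is proved in Section 5. As with other thermodynamic limits, one fills a large cube with small cubes and multiplies the counts. The difficulty is that an isotopy can move parts of the submanifold from one small cube to another. We record their positions by a sparse network of additional linked components. A tightly packed submanifold leaves no room for such a network, so we first magnify a neighborhood of the walls of a grid by a large factor, at an arbitrarily small cost in thickness elsewhere. The magnifying map uses the corrugations of Nash [Na] and Kuiper [Ku], iterated as in the snowflake constructions of [Bi] and [DT].

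\section{Basic Definitions}

A \emph{submanifold} is compact, embedded, without boundary, of class $C^{1,1}$ and of pure dimension $k$, where $1\le k\le n-1$. It may be disconnected or empty. $NK$ and $UNK$ are its normal and unit normal bundles, and $II$ is its vector valued second fundamental form. $B(p,r)$ is an open ball, and $E_r$ is the closed $r$-neighborhood of a set $E$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$, which may change from line to line.

\begin{definition}
$i(K,M)$ is the supremum of all $r$ for which the normal exponential map is one-to-one on $\{v\in NK:\|v\|<r\}$. In $\R^n$ we write $i(K)$.
\end{definition}

\begin{definition}
Two submanifolds are isotopic if a compactly supported $C^1$ ambient isotopy of $M$ carries one onto the other. The numbers $\#^*$, $\#$ and $\#_d$ count the types of submanifolds $K^k\subset D$ with $i(K,M)\ge\eps$. For $\#$ and $\#_d$, $K$ is nonempty and connected.
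\end{definition}

We use the following known facts.

\textbf{(A)} $i(K,M)\ge r$ if and only if $d(\exp_ptw,K)=t$ for all $w\in UNK_p$, $p\in K$ and $0<t<r$, [D, Section 3]. For smooth $K$, the thickness is the minimum of the focal distance and half the length of a shortest nonconstant geodesic normal to $K$ at both ends; see [D, Theorem 1] or [Bh, Section 2].

\textbf{(B)} In $\R^n$, $i(K)\ge\tau$ if and only if
\begin{equation}\label{fed}
d(q-p,TK_p)\le\frac{\|q-p\|^2}{2\tau}\qquad\text{for all }p,q\in K,
\end{equation}
[F, 4.18]. The inequality is automatic when $\|q-p\|\ge2\tau$. So a union of submanifolds of thickness at least $\tau$, at mutual distances at least $2\tau$, has thickness at least $\tau$. Conversely, if $i(K)\ge\tau$, its components are at least $2\tau$ apart. In particular, if $i(K)\ge1$, at most $C\vol(E_1)$ components meet a set $E$.

\textbf{(C)} If $i(K)\ge\tau$, then in a ball of radius $c\tau$ about each of its points $K$ is a graph over the tangent plane, with second derivatives bounded by $C/\tau$, [LW]. By the Arzel\`a--Ascoli Theorem, a sequence of such $K$ has a subsequence converging in $C^1$ on compact sets, with multiplicity one. The limit is properly embedded, and may be noncompact or empty.

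\textbf{(D)} Submanifolds sufficiently $C^1$-close to $K$ are isotopic to $K$. An orientation preserving diffeomorphism of $\R^n$ preserves isotopy types. Any two smoothly embedded closed $n$-balls in a connected $n$-manifold are carried one onto the other by a compactly supported ambient isotopy (the Disc Theorem). See [Hi, Chapter 8].

\section{The Isotopy Radius}

\begin{proposition}
If $i(K,M)>r>0$, there are smooth submanifolds $K_j\to K$ in the $C^1$ topology with $i(K_j,M)>r$.
\end{proposition}

\begin{proof}
Fix $r<r_1<r_2<i(K,M)$ and put $\gamma_w(t)=\exp_ptw$ for a unit vector $w$ at $p$. If $w\in UNK$, then $\gamma_w$ minimizes beyond $r_2$ by (A), so it has no conjugate point in $(0,r_2]$. The latter remains true for $w$ in a compact neighborhood of $UNK$. For such $w$, for $0<t\le r_2$ and $v\perp w$, let $Q_{w,t}(v)$ be the index form of the Jacobi field along $\gamma_w|[0,t]$ with end values $v$ and $0$. It is continuous, and by the Index Lemma it is strictly decreasing in $t$ for $v\ne0$.

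For $w\in UNK_p$, $Q_{w,t}$ is the Hessian at $p$ of the distance from $\gamma_w(t)$. On $K$ this distance is least at $p$. Hence, wherever $K$ is twice differentiable,
\begin{equation}\label{hess}
\langle II(v,v),w\rangle\le Q_{w,r_2}(v)\qquad\text{for all }v\in TK_p,\ w\in UNK_p.
\end{equation}

Write $K$ as the graph of a $C^{1,1}$ section $s$ in a smooth tubular neighborhood of a nearby smooth submanifold. Take finitely many trivializing charts and a subordinate partition of unity $\chi_\alpha$. Let $s_j^\alpha$ be the mollification of $s$ at scale $1/j$ in the chart $\alpha$, and let $K_j$ be the graph of $s_j=\sum\chi_\alpha s^\alpha_j$. Then $s_j\to s$ in $C^1$, with bounded second derivatives.

In a chart, (\ref{hess}) is a family of affine inequalities for the second derivatives of the section, whose coefficients are continuous in its $1$-jet. Since $D^2s_j^\alpha(x)$ is an average of values of $D^2s$ near $x$, the graph of $s_j^\alpha$ satisfies (\ref{hess}) with an error $o(1)\|v\|^2$. Since $\sum\chi_\alpha=1$ and $s_j^\alpha\to s$ in $C^1$, we have $D^2s_j=\sum\chi_\alpha D^2s_j^\alpha+o(1)$ in any fixed chart. So $K_j$ also satisfies (\ref{hess}) with an error $o(1)\|v\|^2$. For large $j$ this gives $\langle II(v,v),w\rangle<Q_{w,r_1}(v)$ on $K_j$ for $v\neq0$. Thus the index form of $K_j$ is positive definite on $[0,r_1]$, and $K_j$ has no focal point within distance $r_1$.

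Suppose that $i(K_j,M)\le r$ for infinitely many $j$. By (A) there are geodesics of length at most $2r$ normal to $K_j$ at both ends. Their lengths are bounded away from $0$, because $K_j\to K$ in $C^1$ and so short chords of $K_j$ are almost tangent. A subsequence converges to a nonconstant geodesic normal to $K$ at both ends. Its midpoint is the image of two distinct normal vectors of length at most $r$. This contradicts $i(K,M)>r$.
\end{proof}

\subsection{Proof of Theorem 1}

\begin{proof}
Rescale so that $\eps=1$, and let $K,L$ be the two submanifolds. By Proposition 1 and (D), we may assume that they are smooth, of thickness greater than $0.99$, at Hausdorff distance less than $1/7$, and that $|Sect(M)|\le1$ on their $0.99$-neighborhoods. All curves below stay in these neighborhoods. By (\ref{hess}) and Hessian comparison, $\|II(v,v)\|\le\coth0.99<4/3$ for unit $v$; compare [GW]. Let $\Pi_K$ and $\Pi_L$ be the normal projections.

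A Jacobi field along a unit speed geodesic satisfies the standard estimates ([BK, Section 6])
\begin{align}
\|J(t)\|&\le\|J(0)\|\cosh t+\|J'(0)\|\sinh t,\label{j1}\\
\|J(t)-tP J'(0)\|&\le\|J'(0)\|(\sinh t-t)\quad\text{if }J(0)=0,\label{j2}
\end{align}
where $P$ is parallel translation.

Claim. $\Pi_K|L$ is an immersion.

Suppose that a unit vector $v\in TL_q$ lies in the kernel of $d\Pi_K$. Write $q=\exp_p\xi$ with $\xi\in NK_p$ and $\|\xi\|<1/7$. Then $v$ is a positive multiple of $(d\exp_p)_\xi w$ for some $w\in UNK_p$. By (\ref{j2}), the angle between $v$ and $Pw$ is less than $0.004$. Move $w$ to $v$ by parallel translation followed by a rotation. By (\ref{j1}),
\[
d(\exp_p\tfrac12w,\exp_q\tfrac12v)\le\tfrac17\cosh\tfrac12+0.004\sinh\tfrac12<0.164.
\]
Let $\sigma$ be the geodesic of $L$ with $\sigma'(0)=v$. The curve $s\mapsto\exp_{\sigma(s)}((\frac12-s)\sigma'(s))$, $0\le s\le\frac12$, joins $\exp_q\frac12v$ to $\sigma(\frac12)$. Its velocity is the value at time $\frac12-s$ of a Jacobi field with $J(0)=0$ and $J'(0)=II(\sigma'(s),\sigma'(s))$. So its length is at most $\frac43(\cosh\frac12-1)<0.171$. As $d(\sigma(\frac12),K)<1/7<0.143$, (A) gives
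\[
\tfrac12=d(\exp_p\tfrac12w,K)<0.164+0.171+0.143<\tfrac12 .
\]
This contradiction proves the claim.

The segment from $q\in L$ to $\Pi_K(q)$ stays within $1/7$ of $L$. Projecting it to $L$ shows that $\Pi_L\Pi_K|L$ is homotopic to the identity. The same holds with $K$ and $L$ exchanged. Hence $\Pi_K|L$ is both a covering map and a homotopy equivalence, so it is a diffeomorphism onto $K$. Thus $L$ is the exponential image of a section of $NK$. Scaling this section to zero and extending the isotopy shows that $L$ is isotopic to $K$.

Finally, two nonempty submanifolds in $D$ which meet the same balls of the cover are at Hausdorff distance less than $\eps/7$. So there are at most $2^\nu$ types.
\end{proof}

\section{Estimates on the Number of Isotopy and Diffeomorphism Types}

Let $T_\ell=(0,\ell)\times B^{n-1}(0,1)\subset\R^n$. In this section $n\ge3$.

\begin{proposition}
For $0<\tau\le1$ there is $c_1=c_1(n,\tau)>0$ with the following property. Let $D\subset M$ be a compact domain, let $\eps$ be sufficiently small, and put $\ell=c_1\vol(D)\eps^{-n}$. There is a smooth embedding $f:\overline{T_\ell}\to D$ such that $i(f(X),M)\ge\eps$ for every submanifold $X\subset T_\ell$ with $i(X)\ge\tau$.
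\end{proposition}

\begin{proof}
By Vitali's Theorem, the interior of $D$ contains finitely many disjoint closed coordinate cubes, of total volume at least $\frac12\vol(D)$, on which the metric is within a factor $2$ of the Euclidean one. Join them in a row by disjoint smooth arcs in the interior of $D$ outside the cubes. Let the arcs meet each cube at two opposite vertices, along prolongations of edges.

For small $\delta$, give each cube a grid of mesh between $\delta$ and $2\delta$ with an odd number of points on each edge. Run back and forth through all grid points from one of the two vertices to the other, rounding the corners by a fixed pattern. Together with the joining arcs this gives an arc $\alpha$.

Multiply the metric by $\delta^{-2}$. For small $\delta$, unit balls centered in $D$ are now as $C^\infty$-close to Euclidean as we wish. Parametrized by length, $\alpha$ has length at least $c\vol(D)\delta^{-n}$, the first three covariant derivatives of $\alpha'$ are bounded by $C$, and $d(\alpha(s),\alpha(t))\ge c\min(|s-t|,1)$. Take an orthonormal frame $e_j$ along $\alpha$ which is parallel in the normal bundle, and a small $b=b(n)>0$. Put
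\[
f(t,y)=\exp_{\alpha(bt)}\Big(b\sum\nolimits_j y_je_j(bt)\Big).
\]
Then $d(f(x),f(x'))\ge c\min(\|x-x'\|,1)$, and in normal coordinates on unit balls the first two derivatives of $f$ are bounded by $C$. By Taylor's formula, $f(X)$ satisfies (\ref{fed}) in any such coordinates, with $c\tau$ in place of $\tau$.

Let $w$ be a unit normal of $f(X)$ at $p$ and let $t<c\tau$. In normal coordinates centered at $\exp_ptw$, the ball $B(\exp_ptw,t)$ is a Euclidean ball, tangent to $f(X)$ at $p$ by the Gauss Lemma. By (\ref{fed}) it misses $f(X)$. So, by (A), $i(f(X),M)\ge c\tau\delta$ in the original metric. Take $\delta=\eps/(c\tau)$.
\end{proof}

\begin{lemma}
In each case of Theorem 2(i), for all large $m$ of a suitable parity, there are connected smooth submanifolds $X_w\subset T_{Cm}$, $w\in\{1,2\}^m$, with $i(X_w)\ge c$ and the following properties.

i. If $k\ge3$, each group occurs as $\pi_1(X_w)$ for at most two words $w$.

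ii. In the other three cases, the fundamental group $\pi_w$ of the unbounded component of $\R^n-X_w$ is the group of a nontrivial knot, and each group occurs for at most four words.
\end{lemma}

\begin{proof}
Each $X_w$ will be a row of pieces lying in consecutive unit slabs. The pieces are translates of finitely many fixed smooth ones, and are products near the faces of the slabs. Points in nonadjacent slabs are at least $1$ apart, so (\ref{fed}) holds with a constant independent of $w$ and $m$. A homothety then places $X_w$ in $T_{Cm}$.

i. First let $k=3$ and $n=4$. Take a standard solid torus $D^2\times S^1\subset\R^3$ and an annulus $S^1\times(-1,1)\subset D^2$. Let $\Sigma_g\subset[0,1]\times S^1\times(-1,1)$ be the cylinder $[0,1]\times S^1\times\{0\}$ with $g$ small handles attached, $g=1,2$. Put
\[
A_g=\Sigma_g\times S^1\subset[0,1]\times S^1\times(-1,1)\times S^1,
\]
and let $B_g$ be the image of $A_g$ under the exchange of the two circle factors. Let $E=\Sigma\times S^1$, where $\Sigma\subset[0,1]\times D^2$ is a punctured torus which agrees with the cylinder near its boundary. For odd $m$, let $X_w$ be the row
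\[
E,\ B_{w_1},\ A_{w_2},\ B_{w_3},\ \dots,\ B_{w_m},\ E,
\]
with one copy of $E$ reflected.

Every piece is the product of a circle and a surface of negative Euler characteristic, and the circle fibers on the two sides of each gluing torus are not isotopic in that torus. Hence $X_w$ is an orientable Haken manifold which is not Seifert fibered, and the pieces form its canonical torus decomposition [JS]. This decomposition determines $w$ up to reversal. By Waldhausen's theorems [W1, W2], $\pi_1(X_w)$ has trivial center and determines $X_w$ up to homeomorphism.

For $k>3$, put the solid torus in a half-space of $\R^3$ and rotate about the boundary of the half-space. This gives $X_w\times S^{k-3}\subset\R^{k+1}$, whose fundamental group modulo its center is $\pi_1(X_w)$. For $n>k+1$, include $\R^{k+1}$ in $\R^n$.

ii. For $(n,k)=(3,1)$ and even $m$, let $X_w$ be the four-plat with continued fraction $p/q=[2w_1,\dots,2w_m]$. It is a nontrivial two-bridge knot, hence prime, and different words give different fractions. Two such knots agree up to mirror image only if $p=p'$ and $q'\equiv\pm q^{\pm1}\pmod p$, [BZ, Chapter 12]. A prime knot is determined up to mirror image by its group [GL]. This proves the assertion for knots.

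For $(3,2)$, take the boundary of a thin tube about this knot. For $(4,2)$, place the plat in a half-space parallel to its long axis, cut it open at one end, lead the two free ends perpendicularly to the boundary plane, and spin it about that plane. The spun $2$-sphere has the same group as the knot.
\end{proof}

\subsection{Proof of Theorem 2}

\begin{proof}
i. For small $\eps$, a maximal $\eps/14$-separated subset of $D$ has at most $C\Omega$ points. So Theorem 1 gives the upper bound.

For the lower bound, apply Proposition 2 to the family of Lemma 1, with $m\ge c\Omega$. If $k\ge3$, the submanifolds $f(X_w)$ have at least $2^{m-1}$ different fundamental groups.

In the other cases $f(X_w)$ lies in an embedded ball, so the outer component $U$ of its complement has $\pi_1(U)=\pi_1(M)*\pi_w$. For $(3,2)$ the other component is a solid torus, and cannot be exchanged with $U$. The kernel of $\pi_1(U)\to\pi_1(M)$ is an isotopy invariant, and it is a free product of copies of $\pi_w$. The group of a nontrivial knot is freely indecomposable and not cyclic. By Kurosh's Theorem, the kernel therefore determines $\pi_w$. So there are at least $2^{m-2}$ isotopy types.

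ii. A capped cylinder with $g\le m$ small handles fits in $T_{Cm}$ with thickness $c$. Proposition 2 gives the lower bound.

For the upper bound we may assume that $K\subset D_{\eps/2}$ is smooth with $i(K,M)>\eps/2$. For small $\eps$, (\ref{hess}) gives $\|II\|\le C/\eps$. So the Gauss curvature of $K$ is at most $C\eps^{-2}$ in absolute value, and the normal exponential map has Jacobian at least $1/2$ on vectors of length at most $c\eps$. Hence $K$ has area at most $C\eps^{2-n}\vol(D_\eps)$. By the Gauss--Bonnet Theorem, $|\chi(K)|\le C\Omega$. At most two closed connected surfaces have a given Euler characteristic.
\end{proof}

\begin{proof}[Proof of Corollary 1]
Two smooth embeddings of a closed connected $k$-manifold in $\R^n$ are isotopic if $n\ge2k+1$ and $2n>3(k+1)$, [Ha]. So $\#=\#_d$ for $k=2$, $n\ge5$ and for $k=1$, $n\ge4$. For $n=2$ use the Schoenflies Theorem.
\end{proof}

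\begin{remark}
If $n\ge2k+2$, general position shows that the isotopy type in $\R^n$ is determined by the diffeomorphism type, also for disconnected $K$. There are $O(\eps^{-n})$ components, and for $k=2$ the proof above bounds the sum of their $|\chi|$ by $O(\eps^{-n})$. Counting partitions gives $\log\#^*=O(\eps^{-n/2})$ for $k\le2$.
\end{remark}

\section{The Asymptotic Formula}

In this section $M=\R^n$. For compact $E$ put
\[
N(E)=\#^*(k,1,E;\R^n),\qquad F(R)=\log N([0,R]^n).
\]
Then $\#^*(k,\eps,D;\R^n)=N(\eps^{-1}D)$. The function $F$ is nondecreasing, and $F(R)\le CR^n$ for $R\ge1$ by Theorem 1. Let $W$ be the set of points with at least one integer coordinate. We call $\lambda W$ the \emph{walls} of mesh $\lambda$, and the components of its complement the \emph{cells}. For a map $\psi$ of $\R^n$ we write $\psi^t(x)=t\psi(x/t)$.

\subsection{Magnifying the walls}

For an invertible matrix $A$, put $\mu(A)=\|A^{-1}\|^{-2}\|A\|^{-1}$, using operator norms. This is the factor by which $A$ is guaranteed to multiply thickness, [F, 4.19]. Note that $\mu(AB)\ge\mu(A)\mu(B)$ and $\mu(A)\le\|A^{-1}\|^{-1}$.

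\begin{lemma}
For all $\eta\in(0,\frac12)$ and $\Lambda\ge1$ there are $\beta>0$ and an orientation preserving smooth diffeomorphism $\phi$ of $\R^n$, with bounded first and second derivatives, such that

i. $\|\phi(x)-x\|\le1$ and $\mu(D\phi(x))\ge1-\eta$ for all $x$, and

ii. $\mu(D\phi(x))\ge\Lambda$ whenever $d(x,W)\le\beta$.
\end{lemma}

\begin{proof}
Let $a>0$ be small and put $b=a^2/4$. The constants in $O(\cdot)$ depend only on $n$. Let $S_t$ be the slab $|x_n|\le t$, and let $P_i$ be the orthogonal projection onto the $i$th axis. Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$.

\emph{Step 1. One direction.} The plane curve
\[
\gamma(s)=\big(s-\tfrac{a^2}8\sin2s,\ a\sin s\big)
\]
has speed $1+b+O(a^4)$. Let $\mathbf n(s)$ be its upward unit normal. For $i<n$, let $\psi_i$ act on the coordinates $(s,y)=(x_i,x_n)$ by
\[
(s,y)\mapsto(s,y)+\chi(y)\big(\gamma(s)+y\mathbf n(s)-(s,y)\big),
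\]
and fix the other coordinates. Put $\psi_n(x)=x+b\chi(x_n)x_ne_n$. Each $\psi_i$ is $O(a)$-close to the identity in $C^1$ and is the identity outside $S_1$. So it is a diffeomorphism preserving $S_1$. With $\theta=a^3$, we have on $S_\theta$
\[
D\psi_i=U_i(I+bP_i)+O(a^4),
\]
where $U_i=I+O(a)$ is an orthogonal matrix depending on the point.

\emph{Step 2. All directions.} Put $\Psi=\psi_1\circ\psi_2^{\theta}\circ\dots\circ\psi_n^{\theta^{n-1}}$ and $\omega=\theta^n$. The factor $\psi_i^{\theta^{i-1}}$ preserves $S_{\theta^{i-1}}$. Hence, for $x\in S_\omega$, it is evaluated at a point of $S_{\theta^i}$, where the last formula applies. Since $\sum P_i=I$, we obtain $D\Psi=(1+b)U+O(a^3)$ on $S_\omega$, with $U$ orthogonal. For small $a$, therefore,
\[
\mu(D\Psi)\ge1+b/2\ \text{ on }S_\omega,\qquad\mu(D\Psi)\ge1-O(a)\ \text{ everywhere.}
\]
Also $\Psi$ is the identity outside $S_1$, and it moves points by $O(a)$.

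\emph{Step 3. Iteration.} Put $\Phi=\Psi\circ\Psi^\omega\circ\dots\circ\Psi^{\omega^J}$. Let $\omega^{j+1}<|x_n|\le\omega^j$ with $0\le j\le J$. The factors $\Psi^{\omega^l}$ with $l>j$ are the identity near $x$. The factor with $l=j$ has $\mu\ge1-O(a)$. A factor with $l<j$ is evaluated at a point of $S_{\omega^{l+1}}$, and so has $\mu\ge1+b/2$. Thus $\mu(D\Phi)\ge1-O(a)$ everywhere, \emph{independently of $J$}. On $S_\sigma$, where $\sigma=\omega^{J+1}$, all factors gain and $\mu(D\Phi)\ge(1+b/2)^{J+1}$. The map $\Phi$ is the identity outside $S_1$, and it moves points by $O(a)\sum\omega^j\le1$.

\emph{Step 4. All walls.} Put $t_i=\frac14(\sigma/4)^{i-1}$. Let $\phi_i$ act as a copy of $\Phi^{t_i}$ in the slab of half-width $t_i$ about each hyperplane $x_i\in\Z$, and as the identity elsewhere. Put $\phi=\phi_1\circ\dots\circ\phi_n$ and $\beta=t_n\sigma/2$. The maps $\phi_j$ with $j>i$ together move a point by at most $t_i\sigma/2$. So, if $x$ is within $\beta$ of a hyperplane $x_i\in\Z$, then $\phi_i$ is evaluated within $t_i\sigma$ of that hyperplane. Hence $\mu(D\phi)\ge1-O(a)$ everywhere, and $\mu(D\phi)\ge(1-O(a))(1+b/2)^{J+1}$ within $\beta$ of $W$. Also $\phi$ moves points by at most $\sum t_i\le1$. Choose first $a$ and then $J$.
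\end{proof}

\begin{proposition}
Let $0<\tau\le1$, $r>0$ and $\eta\in(0,\frac12)$. For all sufficiently large $\lambda$, depending only on $n,\tau,r,\eta$, the following holds. Suppose that $i(X)\ge\tau$, and that (\ref{fed}) holds for $X$ with the constant $1$ in place of $\tau$ whenever $d(p,\lambda W)\ge r$. Then $X$ is isotopic to a submanifold of thickness at least $1-2\eta$ lying within distance $\lambda$ of $X$.
\end{proposition}

\begin{proof}
Take $\phi$ from Lemma 2 with $\Lambda=1/\tau$, and let $\lambda\ge r/\beta$. By (D), $\phi^\lambda(X)$ is isotopic to $X$, and it lies within $\lambda$ of $X$.

For $p\in X$ put $A=D\phi(p/\lambda)$. Let $\tau_p=1$ if $d(p,\lambda W)\ge r$, and $\tau_p=\tau$ otherwise. In both cases $\tau_p\mu(A)\ge1-\eta$. For $q\in X$, put $v=q-p$ and $v'=\phi^\lambda(q)-\phi^\lambda(p)$. Then $v'=Av+O(\|v\|^2/\lambda)$, where now the constants depend on $\phi$ and $\tau$.

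In checking (\ref{fed}) for the image we may assume $\|v'\|<2$. Since $D\phi^{-1}$ is bounded, $\|v\|=O(1)$, and so $\|v\|\le\|A^{-1}\|\,\|v'\|(1+O(1/\lambda))$. Therefore
\[
d(v',A\,TX_p)\le\frac{\|A\|\|v\|^2}{2\tau_p}+O\Big(\frac{\|v\|^2}\lambda\Big)
\le\frac{\|v'\|^2}2\Big(\frac1{1-\eta}+O\Big(\frac1\lambda\Big)\Big).
\]
For large $\lambda$, (B) gives the result.
\end{proof}

\subsection{Factors and markers}

In this subsection $k\le n-2$.

\begin{definition}
A sublink of $K$ is a union of components. A sublink $A$ splits off $K$ if $A=K\cap B$ for a smoothly embedded closed $n$-ball $B$ whose boundary misses $K$. A nonempty $K$ is nonsplit if only $\emptyset$ and $K$ split off. The factors of $K$ are its maximal nonsplit sublinks.
\end{definition}

These notions are isotopy invariant, because a $C^1$ ball can be smoothed. A nonsplit sublink lies entirely inside or entirely outside every ball whose boundary misses it. So two nonsplit sublinks with a common component have a nonsplit union, and the factors partition $K$.

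\begin{definition}
$K$ is $\lambda$-coarse if each of its factors meets $\lambda W$. $N_\lambda(E)$ is the number of isotopy types of $\lambda$-coarse submanifolds in $E$ of thickness at least $1$.
\end{definition}

\begin{lemma}
For compact $E$, we have
\[
\log N_\lambda(E)\ge\log N(E)-e^{F(\lambda)}\log(1+C\vol(E_1)).
\]
\end{lemma}

\begin{proof}
The distant union of two submanifolds is obtained by translating them into disjoint round balls. Its type depends only on their types. Suppose that a ball $B$ splits $A$ off $K$. The complement of $K-A$ is connected. By the Disc Theorem, an isotopy fixing $K-A$ carries $B$ to a far away round ball. So $K$ is isotopic to the distant union of $A$ and $K-A$, and its factors are those of $A$ and of $K-A$. By induction, every submanifold is isotopic to the distant union of its factors.

Let $K\subset E$ have thickness at least $1$. The factors meeting $\lambda W$ form a $\lambda$-coarse submanifold $K'$. Any other factor lies in a single cell, since otherwise a slightly shrunken cell would split it. So it has one of $e^{F(\lambda)}$ types, and by (B) each of these occurs at most $C\vol(E_1)$ times. The type of $K'$ and these multiplicities determine the type of $K$.
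\end{proof}

\begin{definition}
For disjoint connected submanifolds $G$ and $H$, we say that $G$ links $H$ if the inclusion $G\to\R^n-H$ is not null-homotopic.
\end{definition}

This relation is preserved by isotopies of $G\cup H$. If $G$ links $H$, then $H$ meets every round ball containing $G$.

\begin{lemma}
Let $k+2\le n\le2k+1$. For every $\tau>0$ there is $\tau'\in(0,\min(\tau,1)]$ with the following property. If $i(X)\ge\tau$ and $z\in\R^n$, there is a connected smooth $k$-dimensional submanifold $G\subset B(z,n+1)$ such that

i. $i(G)\ge\tau'$ and $d(G,X)\ge2\tau'$, and

ii. $G$ meets $B(z,1)$ and links every component of $X$ which meets $B(z,n)$.
\end{lemma}

\begin{proof}
Suppose that the assertion fails for $z=0$, $X=X_j$ and $\tau'=1/j$. On each component of $X_j$ meeting $B(0,n)$, choose a point in this ball. These points are $2\tau$-separated. After passing to a subsequence, their number $s$ is constant, they converge to distinct points $p_1,\dots,p_s$, and $X_j$ converges to a limit $X$ as in (C). The open set $U=B(0,n+1)-X$ is connected.

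Let $\Delta_l\subset B(0,n+1)$ be small disjoint $(n-k)$-discs, normal to $X$ at $p_l$ and meeting $X$ only there. If $n=2k+1$, put $G_l=\partial\Delta_l$. If $n\le2k$, let $G_l\cong S^{n-k-1}\times S^{2k+1-n}$ be a thin sphere bundle in a trivial subbundle of the normal bundle of $\partial\Delta_l$. It contains a parallel copy of $\partial\Delta_l$.

Form the connected sum $G$ of the $G_l$ and a small $k$-sphere in $B(0,1)-X$, along thin tubes in $U$. For $n\le2k$, let the tubes avoid the parallel copies. Then $G$ meets $B(0,1)$ and carries a mod $2$ cycle $\zeta$ homologous in $U$ to $\sum\partial\Delta_l$. It is $G$ itself if $n=2k+1$, and the sum of the parallel copies otherwise.

For large $j$, $X_j$ stays a fixed distance from $G$ and from the support of this homology. It meets each $\Delta_l$ exactly once, transversally, at a point of the $l$th chosen component. Hence $\zeta$ has odd linking number with each chosen component. As $\dim\zeta\ge1$, $G$ links all of them. So $G$ satisfies (i) and (ii) for $X_j$ with a constant $\tau'$ independent of $j$, a contradiction.
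\end{proof}

\subsection{Cubes}

\begin{proposition}
If $k+1\le n\le2k+1$, then $h=\lim_{R\to\infty}F(R)/R^n$ exists, and $0<h<\infty$.
\end{proposition}

\begin{proof}
We already know that $F(R)/R^n$ is bounded for $R\ge1$.

\textbf{Case 1.} $k=n-1$. For a cube $Q$ of side $R+4$, let $Q'$ be the concentric cube of side $R$, and put $S(Q)=\{x:d(x,Q')=2\}\subset Q$. This $C^{1,1}$ sphere has thickness at least $2$.

A cube of side $m(R+6)$ contains $m^n$ such cubes $Q_j$ at mutual distances at least $2$. Choose $K_j\subset Q_j'$ of thickness at least $1$. By (B), $\bigcup(K_j\cup S(Q_j))$ has thickness at least $1$. The spheres $S(Q_j)$ are exactly the components not enclosed by another one. So the type of the union determines the types of the $K_j$ up to order, and
\begin{equation}\label{hyp}
F(m(R+6))\ge m^nF(R)-\log (m^n)!\,.
\end{equation}
Put $\kappa=(2^n-1)^{-1}\log(2^n)!$ and $R_j=2^j(R+12)-12$. Iterating (\ref{hyp}) with $m=2$ gives $F(R_j)\ge2^{jn}(F(R)-\kappa)$.

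Given a large $t$, choose $j$ with $R_j\le\sqrt t<R_{j+1}$, and apply (\ref{hyp}) to $R_j$ with $m=\lfloor t/(R_j+6)\rfloor$. As $t\to\infty$, we have $mR_j/t\to1$ and $\log m=o(R_j^n)$. Hence
\[
\liminf_{t\to\infty}\frac{F(t)}{t^n}\ge\frac{F(R)-\kappa}{(R+12)^n}\qquad\text{for every }R.
\]
So the limit exists. It is positive because $F$ is unbounded.

\textbf{Case 2.} $k\le n-2$. Fix $\eta\in(0,\frac12)$ and an integer $\lambda>2n+2$, large in terms of $n$ and $\eta$ only. Let $R\ge2$, and let $R'$ be a multiple of $\lambda$ with $R+\lambda\le R'\le R+2\lambda$. The cube $Q=[0,mR']^n$, of volume $V$, contains $m^n$ translates $Q_j$ of $[0,R]^n$ by vectors of $R'\Z^n$. Their mutual distances are at least $\lambda$.

Fix a list of $N_\lambda([0,R]^n)$ pairwise nonisotopic $\lambda$-coarse submanifolds in $[0,R]^n$ of thickness at least $1$. For each $j$, choose a member of the list and translate it to $K_j\subset Q_j$. Then $K=\bigcup K_j$ has thickness at least $1$, and its factors are those of the $K_j$.

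\emph{The markers.} Let $Z=\Z^n\cap\lambda W\cap Q$ and $s=|Z|$. Then $V/\lambda\le s\le CV/\lambda$, and $Z$ is connected by unit steps. Color $Z$ by residues modulo $2n+4$, and treat the colors one after another. At each stage apply Lemma 4 to the submanifold built so far, at all points $z$ of the current color, and add the resulting \emph{markers} $G_z$. Markers of one color are at least $2$ apart, and the number of stages depends only on $n$. By (B), the final submanifold
\[
\widehat K=K\cup\bigcup_{z\in Z}G_z
\]
has thickness at least some $\tau(n)>0$. It has the following properties.

a. Each component of $K$ which meets $\lambda W$ is linked by some marker.

b. If $G_z$ links a component of $K_j$, then $d(z,Q_j)<n+1$. For a given $z$, this inequality holds for at most one $j$.

c. If $\|z-z'\|=1$, then the later of $G_z,G_{z'}$ links the earlier one, since the earlier one meets the ball of radius $2$ about the center of the later one. If $G_z$ links $G_{z'}$, then $\|z-z'\|<2n+2$.

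A point $p\in\widehat K$ with $d(p,\lambda W)\ge n+3$ lies on $K$, at distance at least $2$ from all markers. At such $p$, (\ref{fed}) holds for $\widehat K$ with the constant $1$. By Proposition 3, $\widehat K$ is isotopic to a submanifold of thickness at least $1-2\eta$ in a cube of side $mR'+4\lambda$.

Claim. At most $(C\lambda)^s$ choices of $(K_j)$ give $\widehat K$ the same isotopy type.

Fix a representative $Y$ of the type. For each such choice take an isotopy from $\widehat K$ to $Y$. It sends the markers to components of $Y$, and so defines an injection $\iota$ from $Z$ to the set of these components.

The injection $\iota$ determines the choice. Indeed, deleting $\iota(Z)$ from $Y$ leaves the image $Y'$ of $K$. Since each $K_j$ is $\lambda$-coarse, (a) and (b) show that the image of $K_j$ is the union of those factors of $Y'$ which have a component linked by some $\iota(z)$ with $d(z,Q_j)<n+1$. This gives the type of $K_j$, and hence its place in the list.

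It remains to count the injections. $Y$ has at most $CV$ components, so there are at most $(eCV/s)^s\le(C\lambda)^s$ possible sets $\iota(Z)$. Fix one which occurs, and join two of its elements by an edge when one links the other. By (c), this graph has degree at most $C$, and $\iota$ sends lattice neighbors to adjacent vertices. There are $s$ choices for the image of one point of $Z$. Following a spanning tree of $Z$ made of unit steps, there are at most $C$ choices for each further point. This gives at most $sC^s$ injections with the given image, and proves the claim.

The claim and Lemma 3 give
\[
F\Big(\frac{mR'+4\lambda}{1-2\eta}\Big)\ge m^n\Big(F(R)-e^{F(\lambda)}\log(CR^n)\Big)-C(mR')^n\frac{\log\lambda}\lambda .
\]
Let $m\to\infty$ and use the monotonicity of $F$. Then let $R\to\infty$ along a sequence realizing the upper limit. We obtain
\[
\liminf_{t\to\infty}\frac{F(t)}{t^n}\ge(1-2\eta)^n\Big(\limsup_{R\to\infty}\frac{F(R)}{R^n}-C\frac{\log\lambda}\lambda\Big).
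\]
Letting $\lambda\to\infty$ and then $\eta\to0$ shows that the limit exists.

It is positive by Theorem 2(i), except possibly for $(n,k)=(5,2)$. In that case write $\R^5=\R e_1\oplus V_0\oplus V_1$, with orthogonal planes $V_0,V_1$. For $1\le j\le m$, take the unit $2$-sphere in $\R e_1\oplus V_{j\bmod2}$ centered at $\frac32je_1$. Two of these spheres have odd linking number exactly when they are consecutive. Attach $w_j\in\{1,2\}$ small handles to the $j$th sphere. The isotopy type of the chain determines $w$ up to reversal. After a homothety the chain lies in $T_{Cm}$ and has thickness at least $c$. By Proposition 2, $h>0$.
\end{proof}

\begin{proposition}
Let $k+1\le n\le2k+1$. Let $E$ be compact, possibly empty, and let $Q_1,\dots,Q_m$ be closed cubes disjoint from each other and from $E$. Then, as $R\to\infty$,
\[
\log N\Big(R\big(E\cup\bigcup Q_j\big)\Big)\ge\log N(RE)+hR^n\sum\vol(Q_j)-o(R^n).
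\]
\end{proposition}

\begin{proof}
For large $R$, the sets $RE$ and $RQ_j$ are at least $2$ apart. In this proof $C_1$ may depend on $E$ and the cubes. All submanifolds chosen have thickness at least $1$, so their unions do too. These unions have at most $C_1R^n$ components.

If $k=n-1$, choose $K_0\subset RE$ and $K_j\subset(RQ_j)'$, and add the spheres $S(RQ_j)$, as in Case 1 above. Naming these $m$ spheres among the components of the union takes at most $(C_1R^n)^m$ choices. Then $K_j$ consists of the components enclosed by $S(RQ_j)$, and $K_0$ consists of the remaining ones. The inequality follows from Proposition 4.

If $k\le n-2$, fix $\lambda\ge2$ and choose $\lambda$-coarse $K_0\subset RE$ and $K_j\subset RQ_j$. For $j\ge1$, a slightly enlarged cube splits $K_j$ off the union. So the factors of the union are those of $K_0,\dots,K_m$. By (B), for $R\ge\lambda$ at most $C_1R^n/\lambda$ components meet $\lambda W$. Specify these components, and for each of them the index $j$ to which it belongs. Every factor contains one of them, so these data and the type of the union determine the types of all the $K_j$. The data can be chosen in at most
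\[
\sum_{l\le C_1R^n/\lambda}\binom{\lfloor C_1R^n\rfloor}{l}(m+1)^l\le\big(e(m+1)\lambda\big)^{C_1R^n/\lambda}
\]
ways. By Lemma 3 and Proposition 4, the stated inequality holds with the additional error $C_1R^n\lambda^{-1}\log(e(m+1)\lambda)$. Since $\lambda$ is arbitrary, the result follows.
\end{proof}

\subsection{Proof of Theorem 3}

\begin{proof}
Put $R=1/\eps$, let $h$ be the constant of Proposition 4, and let $\eta>0$.

Since $\partial D$ has measure zero, $D$ contains finitely many disjoint closed cubes of total volume at least $\vol(D)-\eta$. Proposition 5 with $E=\emptyset$ gives
\[
\liminf_{R\to\infty}R^{-n}\log N(RD)\ge h(\vol(D)-\eta).
\]

For the opposite inequality, take a cube $Q\supset D$. Choose finitely many disjoint closed cubes in $Q-D$ of total volume at least $\vol(Q)-\vol(D)-\eta$. Propositions 4 and 5, with $E=D$, give
\[
h\vol(Q)\ge\limsup_{R\to\infty}R^{-n}\log N(RD)+h(\vol(Q)-\vol(D)-\eta).
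\]
So the upper limit is at most $h(\vol(D)+\eta)$. Let $\eta\to0$.
\end{proof}

\section{References}

[Bh] A. Bhowmick, \textit{Stability of the injectivity radius and the cut locus of submanifolds under perturbations}, arXiv:2605.26499.

[Bi] C. J. Bishop, \textit{A quasisymmetric surface with no rectifiable curves}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2035--2040.

[BZ] G. Burde and H. Zieschang, \textit{Knots}, de Gruyter, Berlin, 1985.

[BK] P. Buser and H. Karcher, \textit{Gromov's almost flat manifolds}, Ast\'erisque \textbf{81} (1981).

[CLR] F. Chazal, A. Lieutier and J. Rossignac, \textit{Normal-map between normal-compatible manifolds}, Internat. J. Comput. Geom. Appl. \textbf{17} (2007), 403--421.

[DLW] H. Dal Poz Kou\v{r}imsk\'a, A. Lieutier and M. Wintraecken, \textit{A free lunch: manifolds of positive reach can be smoothed without decreasing the reach}, SoCG 2026, arXiv:2412.04899.

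[DT] G. David and T. Toro, \textit{Reifenberg flat metric spaces, snowballs, and embeddings}, Math. Ann. \textbf{315} (1999), 641--710.

[D] O. C. Durumeric, \textit{Thickness formula and $C^1$-compactness for $C^{1,1}$ Riemannian submanifolds}, arXiv:math/0204050.

[ES] C. Ernst and D. W. Sumners, \textit{The growth of the number of prime knots}, Math. Proc. Cambridge Philos. Soc. \textbf{102} (1987), 303--315.

[F] H. Federer, \textit{Curvature measures}, Trans. Amer. Math. Soc. \textbf{93} (1959), 418--491.

[GL] C. McA. Gordon and J. Luecke, \textit{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

[GW] L. Guijarro and F. Wilhelm, \textit{Restrictions on submanifolds via focal radius bounds}, arXiv:1606.04121.

[Ha] A. Haefliger, \textit{Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es}, Comment. Math. Helv. \textbf{36} (1961), 47--82.

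[Hi] M. W. Hirsch, \textit{Differential topology}, Springer, New York, 1976.

[JS] W. Jaco and P. B. Shalen, \textit{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979), no. 220.

[KSM] S. Kolasi\'nski, P. Strzelecki and H. von der Mosel, \textit{Compactness and isotopy finiteness for submanifolds with uniformly bounded geometric curvature energies}, arXiv:1504.04538.

[Ku] N. H. Kuiper, \textit{On $C^1$-isometric imbeddings I, II}, Indag. Math. \textbf{17} (1955), 545--556, 683--689.

[LW] A. Lieutier and M. Wintraecken, \textit{Manifolds of positive reach, differentiability, tangent variation, and attaining the reach}, SoCG 2026, LIPIcs \textbf{367}, article 74.

[Na] J. Nash, \textit{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

[W1] F. Waldhausen, \textit{Gruppen mit Zentrum und 3-Mannigfaltigkeiten}, Topology \textbf{6} (1967), 505--517.

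[W2] F. Waldhausen, \textit{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\end{document}
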